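\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\L{\mathbb{L}}
\def\HH{{\cal H}}
\def\GG{{\cal G}}
\def\AA{{\cal A}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\findem}{\hfill$\blacksquare$\par\medskip}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\title{Optimal rates and limit theorems for Whittle's estimate over infinite dimensional models, under four moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Whittle's estimate of a spectral density, computed over a whole infinite dimensional model without sieve or penalty, converges at the minimax rate $n^{-1/(2+\gamma)}$ when the model has bracketing entropy of order $\varepsilon^{-\gamma}$, $\gamma<2$. Only four moments are required. The series may be non linear, non causal and long range dependent. If its innovations are martingale differences, ergodicity is the only other assumption on their dependence. For stationary series this answers a question of Dahlhaus and Polonik. We also prove asymptotic normality, for integrals of the estimate in convex models and for the parameter in finite dimensional models. The main tool is a bracketing inequality for Toeplitz forms in martingale differences.
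\end{abstract}
{\small\it Key words: Periodogram, Whittle estimate, Bracketing entropy, Martingale differences, Long memory.}

\section{Introduction}
Whittle's method fits a spectral density by minimizing a contrast which involves the data only through the periodogram. One therefore expects it to work far outside the Gaussian frame. For finite dimensional models this was confirmed by Hannan (1973a) for linear processes, by Rosenblatt (1985) under strong mixing, and by Giraitis and Robinson (2001) for ARCH($\infty$) processes. Long memory was treated by Fox and Taqqu (1986) and Giraitis and Surgailis (1990), then with dependent innovations by Hosoya (1997) and Shao (2010). Bardet, Doukhan and Le\'on (2008), which is our starting point, unified many short memory cases by means of limit theorems that are uniform over Sobolev balls. Our aim is a general theory for models of infinite dimension, such as those defined by a shape or smoothness constraint.

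To be specific, let $X=(X_k)_{k\in\Z}$ be a zero mean stationary real series with spectral density $f$, and set
$$
I_n(\lambda)=\frac1{2\pi n}\Big|\sum_{k=1}^nX_ke^{ik\lambda}\Big|^2,\qquad
J_n(g)=\int_{-\pi}^\pi g\,I_n\,d\lambda,\qquad J(g)=\int_{-\pi}^\pi g\,f\,d\lambda .
$$
A model is a set $\GG$ of positive functions with $\int\log g\,d\lambda=0$. One assumes $f=\sigma^2g^*$ with $g^*\in\GG$, and Whittle's estimate $\widehat g_n$ minimizes $J_n(1/g)$ over $\GG$.

For independent observations and a model with bracketing entropy $\varepsilon^{-\gamma}$, $\gamma<2$, maximum likelihood reaches the optimal rate $n^{-1/(2+\gamma)}$ (Birg\'e and Massart, 1993). The closest result for Whittle's contrast is due to Dahlhaus and Polonik (2006). For Gaussian locally stationary series and $\L^2$ metric entropy $\varepsilon^{-\gamma}$, they obtain the rate $n^{-1/(2+2\gamma)}$ if $\gamma<1$, and $n^{-(2-\gamma)/(4\gamma)}$ up to a logarithm if $1\le\gamma<2$. With sieves they reach nearly optimal rates. Dahlhaus and Polonik (2009, Example 3.2) leave open whether the optimal rate can be reached by the full estimate, and whether it can be reached without Gaussianity. Penalized and Bayesian versions of the method were studied by Pawitan and O'Sullivan (1994) and Ghosal and van der Vaart (2007).

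Theorem \ref{rate} gives a positive answer to both questions for stationary series, with entropy measured by brackets. No logarithm is lost and four moments suffice for every $\gamma<2$. The spectral density may have poles, and martingale innovations need no mixing property. In the same frame, Theorem \ref{convex} shows that integrals of the estimate are asymptotically normal in convex models. Theorem \ref{param} gives parametric asymptotic normality. It covers series with long memory both in mean and in volatility, which are excluded in Shao (2010).

The classical proofs of such rates rest on Bernstein's inequality, which is not available under these assumptions. We reveal the maximizing function step by step instead. Each step gives the innovations a drift, whose energy is bounded by the information revealed. Bounding suprema through information is a known idea, see Asadi {\it et al.} (2018) and Liu and Zadik (2026). So is the link between entropy and drift (F\"ollmer, 1985). The new point is Lemma \ref{key}: nested brackets prevent the periodogram of the drift from concentrating, and this needs only a sum of fourth moments.

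We do not treat time-varying spectra, spectral densities with zeros, or misspecified models. Section \ref{unif} states the uniform results for the integrated periodogram, and Section \ref{whittle} applies them to Whittle's estimate. The uniform results are proved in Section \ref{proofs}, and the lemma on drifts in Section \ref{lemma}.

\section{Uniform limit theorems}\label{unif}
\subsection{Notations and assumptions}
Let $\nu$ be the uniform probability on the circle $[-\pi,\pi[$. We write $\av h=\int h\,d\nu$, $|h|_p$ for the norm of $\L^p(\nu)$, and $\|Y\|_p=(\E|Y|^p)^{1/p}$. The notation $a\lesssim b$ means $a\le Cb$, where $C$ depends only on the quantities appearing in the assumptions, and never on $n$. We suppose that
$$
X_k=\sum_{j\in\Z}a_jU_{k-j},\qquad A(\lambda)=\sum_{j\in\Z}a_je^{ij\lambda},\qquad 0<\sum_ja_j^2<\infty .
$$
Here $U$ is strictly stationary, with zero mean, $\E U_0^4<\infty$, covariogram $R_U$, and a spectral density $f_U$ bounded away from $0$. Thus $f=|A|^2f_U$.

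Let $\E_l$ be the conditional expectation given $\sigma(U_j,\,j\le l)$, or given $\sigma(\xi_j,\,j\le l)$ in case W2 below, and let $P_l=\E_l-\E_{l-1}$.

\medskip\noindent{\bf Assumption W:} one of the following holds.
\begin{itemize}
\item[W1.] $U$ is an ergodic sequence of martingale differences.
\item[W2.] $U_k=H((\xi_{k+j})_{j\in\Z})$ with $(\xi_j)$ i.i.d., $\sum_{k\in\Z}\delta_k<\infty$ and $\sum_k|k|R_U(k)^2<\infty$. Here $\delta_k=\|U_k-U_k^{(0)}\|_4$ is the coefficient of Wu (2005), and $Y^{(l)}$ denotes $Y$ with $\xi_l$ replaced by an independent copy $\xi'_l$.
\item[W3.] $U$ is ergodic and $\sum_{k\ge1}k\rho_k<\infty$, where
$$\rho_k=\|\E_0U_k\|_4+\sup_{t\ge s\ge k}\|\E_0(U_sU_t)-R_U(t-s)\|_2 .$$
\end{itemize}

\noindent{\bf Assumption F:} there is $K$ such that all the Fej\'er means of $|A|^2$ are bounded a.e.\ by $K|A|^2$, and $\nu(\Psi>t)\le K/t^2$ for $t>0$, where
$$
\Psi(\lambda)^2=\int\frac{|A(\mu)/A(\lambda)-1|^2}{|e^{i\mu}-e^{i\lambda}|^2}\,d\nu(\mu).
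$$
The first Fej\'er mean is constant, so $|A|$ is bounded away from $0$. Also $\Psi\in\L^p$ for all $p<2$. Assumptions W and F are in force in all the theorems.

\paragraph{Remark} Assumption F holds for $A=A_1B$ in the following situation. The function $A_1$ is a finite, possibly empty, product of factors $(1-e^{i(\lambda-\lambda_j)})^{-d_j}$ with distinct $\lambda_j$ and $0\le d_j<1/2$. The function $B=\sum b_je^{ij\lambda}$ has modulus bounded above and away from $0$, and either $\sum|j||b_j|^2<\infty$ or $B$ has bounded variation.

Indeed, if $M$ is the Hardy--Littlewood maximal operator, then $M|A|^2\lesssim|A|^2$, which gives the first condition. Next, $\Psi_A\lesssim\Psi_{A_1}+\Psi_B$. If $r(\lambda)$ is the distance to the poles, splitting the integral at $|\mu-\lambda|=r(\lambda)/2$ gives $\Psi_{A_1}^2\lesssim1/r$. In the first case $\av{\Psi_B^2}\lesssim\sum|j||b_j|^2$. In the second, $|B(\mu)-B(\lambda)|\lesssim1\wedge(|\mu-\lambda|\,M(dB)(\lambda))$. This gives $\Psi_B^2\lesssim M(dB)$, which belongs to weak $\L^1$.

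\medskip
Put $s_n=\sum_{k=1}^nU_k^2/(n\E U_0^2)$ under W1, and $s_n=1$ otherwise. In all cases $s_n\to1$ a.s. For real $h\in\L^2$ define
$$
Z_n(h)=\sqrt n\,\av{h\,(I_n/f-s_n)},\qquad\mbox{so that}\quad \sqrt n\,\big(J_n(g)-s_nJ(g)\big)=2\pi Z_n(gf).
$$
Under W1 the convergence of $s_n$ may be arbitrarily slow. This will be harmless because $\widehat g_n$ is scale invariant. Since $Z_n$ is continuous on $\L^2$, its suprema are measurable.

For a class $\HH$ of real functions, $N(\varepsilon,\HH)$ is the least number of brackets $\{h:\ l\le h\le u\}$, with $l,u\in\L^2$ and $|u-l|_2\le\varepsilon$, needed to cover $\HH$. An envelope of $\HH$ is a function $G\in\L^2$ with $|h|\le G$ for all $h\in\HH$. Given $\kappa\ge1$, a positive sequence $(\varepsilon_q)_{q\ge0}$ is called {\it admissible} for $\HH$ if
$$
N(\varepsilon_q,\HH)\le2^{2^q-1}\quad\mbox{and}\quad\varepsilon_q\le2^\kappa\varepsilon_{q+1}\quad\mbox{for all }q\ge0 .
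$$
It is then admissible for every subclass.

\subsection{Maximal inequalities for the integrated periodogram}
The first inequality requires neither stationarity nor any control of conditional variances.

\begin{prop}\label{mart}
Let $(D_j)$ and $(D'_j)$ be finite sequences of real martingale differences for the same filtration. Let $\omega$ be a measurable complex function with $|\omega|\le1$, and
$$
Q(h)=\sum_{j\ne k}\av{h\,\omega\,e^{i(j-k)\lambda}}\,D_jD'_k .
$$
If $(\varepsilon_q)$ is admissible for $\HH$ and $\sup_\HH|h|_2\le\varepsilon_{q_0}$, then
$$
\E\sup_{h\in\HH}|Q(h)|\le C_\kappa\Big(\sum_j\E D_j^4\Big)^{1/4}\Big(\sum_j\E D_j'^4\Big)^{1/4}\sum_{q\ge q_0}2^{q/2}\varepsilon_q .
$$
\end{prop}

\begin{theo}\label{max}
If $(\varepsilon_q)$ is admissible for $\HH$, $\sup_\HH|h|_2\le\varepsilon_{q_0}$ and $G$ is an envelope of $\HH$, then
$$
\E\sup_{h\in\HH}|Z_n(h)|\lesssim\sum_{q\ge q_0}2^{q/2}\varepsilon_q+\min\Big(\varepsilon_{q_0}\sqrt{\log(n+1)},\ \av{G\Psi}\Big).
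$$
\end{theo}

\begin{cor}\label{cor}
For every class $\HH$ with envelope $G$,
\begin{equation}\label{glob}
\E\sup_{h\in\HH}|Z_n(h)|\lesssim\int_0^\infty\sqrt{\log N(\varepsilon,\HH)}\,d\varepsilon+|G|_2+\av{G\Psi}.
\end{equation}
If $\log N(\varepsilon,\HH)\le K\varepsilon^{-\gamma}$ for all $\varepsilon>0$, with $0<\gamma<2$, then for all $\delta>0$,
\begin{equation}\label{loc}
\E\sup_{h\in\HH,\ |h|_2\le\delta}|Z_n(h)|\lesssim\delta^{1-\gamma/2}+\delta\sqrt{\log(n+1)} .
\end{equation}
\end{cor}
No uniform bound on the functions is needed in (\ref{loc}).

\subsection{Uniform Central Limit Theorem}
Suppose first that $h/(2\pi f_U)$ is a trigonometric polynomial, and put $c_l=\av{he^{il\lambda}/(2\pi f_U)}$. Define
$$
Y_k(h)=c_0U_k^2+\sum_{l\ge1}(c_l+c_{-l})U_kU_{k-l},\qquad\Gamma(h,h')=\sum_{k\in\Z}\mbox{Cov}\,(Y_0(h),Y_k(h')),
$$
where the term $c_0U_k^2$ is omitted under W1. The proof below shows that $\Gamma$ extends continuously to $\L^2\times\L^2$. Let $Z$ be the centered Gaussian process with covariance $\Gamma$.

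\begin{theo}\label{uclt}
Assume that $\int_0^\infty\sqrt{\log N(\varepsilon,\HH)}\,d\varepsilon<\infty$ and that $\HH$ has an envelope $G$ with $\av{G\Psi}<\infty$. Then $Z_n$ converges in distribution in $\ell^\infty(\HH)$ to a tight version of $Z$.
\end{theo}

\paragraph{Remark} The entropy condition is that of Ossiander (1987) for independent data. The condition on $G$ is automatic if $\Psi\in\L^2$, or if $G\in\L^p$ for some $p>2$. The theorem applies to indicators of intervals, to balls of functions of bounded variation, and to the Sobolev balls of order $s>1/2$ used by Bardet {\it et al.} (2008). Dahlhaus (1988) and Mikosch and Norvai\v sa (1997) work with $\L^2$ metric entropy, under conditions on all cumulants and for linear processes respectively. Dahlhaus and Polonik (2006, 2009) need the integrability of this entropy for Gaussian series, and of its square for linear ones. That excludes Sobolev balls with $s\le1$.

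Our entropy condition cannot be weakened. Let $\varepsilon_q\downarrow0$ with $\sum2^{q/2}\varepsilon_q=\infty$, and put $b_q^2=(\varepsilon_q^2-\varepsilon_{q+1}^2)/4$. Take $\L^2$-normalized indicators $e_{q,i}$, $1\le i\le2^q$, of disjoint intervals of $]0,\pi[$. The class of all sums $\sum_qb_q2^{-q/2}\sum_i\pm e_{q,i}$ satisfies $N(\varepsilon_q)\le2^{2^q-1}$. For Gaussian white noise, viewed as a case of W2, the $Z(e_{q,i})$ are independent standard normal variables. Since $\sum2^{q/2}b_q\ge\sum2^{q/2}(\varepsilon_q-\varepsilon_{q+1})/2=\infty$, the process $Z$ is unbounded on this class.

\section{Applications to Whittle's estimation}\label{whittle}
We consider the following conditions on the model.
\begin{itemize}
\item Condition C1: $f=\sigma^2g^*$ with $g^*\in\GG$, and every $g\in\GG$ satisfies $\log g\in\L^2$ and $\av{\log g}=0$.
\item Condition C2: $\log N(\varepsilon,\{\log g:g\in\GG\})\le K\varepsilon^{-\gamma}$ for all $\varepsilon>0$, with $0<\gamma<2$.
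\item Condition C3: $\av{\ell^2}\le K\av{\ell^2\wedge|\ell|}$ for all $\ell=\log(g^*/g)$, $g\in\GG$.
\end{itemize}
Condition C3 holds when the functions $\log g$ are uniformly bounded. It also allows an unknown memory parameter, see Proposition \ref{models}. Estimates are supposed to be measurable, and we set
$$
\widehat\sigma_n^2=\frac1{2\pi}J_n(1/\widehat g_n),\qquad\widehat f_n=\widehat\sigma_n^2\,\widehat g_n,\qquad\tau_n=n^{-1/(2+\gamma)} .
$$

\subsection{Rate of convergence of the nonparametric estimate}
\begin{theo}\label{rate}
Assume C1--3. Let $\widehat g_n\in\GG$ satisfy $J_n(1/\widehat g_n)\le J_n(1/g^*)$, as any minimizer does. Then for all $n\ge1$ and $x\ge1$,
$$
\P\Big(|\log\widehat g_n-\log g^*|_2>x\,n^{-1/(2+\gamma)}\Big)\le\frac Cx+\P(s_n<1/2),
$$
where $C$ depends only on the constants in the assumptions. The last term tends to $0$ under W1 and vanishes otherwise. Moreover $\sqrt n\,(\widehat\sigma_n^2/\sigma^2-s_n)$ converges in distribution to ${\cal N}(0,\Gamma(1,1))$.
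\end{theo}
{\it Proof.} Let $\chi(t)=e^t-1$ for $t\le1$ and $\chi(t)=et-1$ for $t\ge1$. This function is increasing and $e$-Lipschitz. It satisfies $\chi(t)\le e^t-1$ and $\chi(t)-t\ge c\,(t^2\wedge|t|)$ for some $c>0$. Put $\widehat\ell=\log(g^*/\widehat g_n)$. Since $I_n\ge0$ and $\av{\widehat\ell\,}=0$,
\begin{equation}\label{basic}
0\ \ge\ \frac{\widehat\sigma_n^2}{\sigma^2}-\av{I_n/f}=\av{(e^{\widehat\ell}-1)I_n/f}\ \ge\ \av{\chi(\widehat\ell\,)I_n/f}
\ \ge\ c\,s_n\av{\widehat\ell^{\,2}\wedge|\widehat\ell\,|}-\frac{|Z_n(\chi(\widehat\ell\,))|}{\sqrt n}.
\end{equation}
The class $\{\chi(\log(g^*/g)):g\in\GG\}$ satisfies the entropy bound of C2, with another constant. Let $S(\delta)$ be the supremum of $|Z_n(\chi(\ell))|$ over those $\ell=\log(g^*/g)$ with $|\ell|_2\le\delta$. By (\ref{loc}),
$$\E S(\delta)\lesssim\delta^{1-\gamma/2}+\delta\sqrt{\log(n+1)} .$$
If $s_n\ge1/2$ and $\delta/2<|\widehat\ell\,|_2\le\delta$, then (\ref{basic}) and C3 give $S(\delta)\gtrsim\sqrt n\,\delta^2$. By Markov's inequality this event has probability
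$$
\lesssim\frac1{\sqrt n\,\delta^{1+\gamma/2}}+\frac{\sqrt{\log(n+1)}}{\sqrt n\,\delta}\lesssim\frac{\tau_n}\delta\qquad\mbox{for }\delta\ge\tau_n .
$$
Summing over $\delta=2^ix\tau_n$, $i\ge1$, proves the inequality.

It follows that $Z_n(\chi(\widehat\ell\,))=O_\P(\sqrt n\,\tau_n^2)$. Hence (\ref{basic}) also gives
\begin{equation}\label{scale}
0\le\av{I_n/f}-\widehat\sigma_n^2/\sigma^2=O_\P(\tau_n^2)=o_\P(n^{-1/2}).
\end{equation}
Since $\av{I_n/f}=s_n+Z_n(1)/\sqrt n$, the last assertion follows from Theorem \ref{uclt}. \findem

\paragraph{Remarks} 1/ The rate is optimal. Suppose that the functions $\log g$ are even and uniformly bounded, and that for small $\varepsilon$ one can find $\exp(c\varepsilon^{-\gamma})$ of them which are $\varepsilon$-separated in $\L^2$. By C2, some ball of radius $C\varepsilon$ contains $\exp(c\varepsilon^{-\gamma}/2)$ of these. The Kullback divergences between the corresponding Gaussian samples are $O(n\varepsilon^2)$. Fano's lemma, with $\varepsilon$ a small multiple of $\tau_n$, shows that no estimate has a better uniform rate. This is the standard argument, see Yang and Barron (1999).

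2/ In least squares regression, the rate $n^{-1/(2+\gamma)}$ requires in general that the errors have $1+2/\gamma$ moments (Han and Wellner, 2019). Whittle's estimate pays no such price for heavy tails.

\subsection{Asymptotic normality}
The next result is a spectral analogue of the theorem of Nickl (2007) on maximum likelihood density estimates.

\begin{theo}\label{convex}
Assume C1--3, that the cone ${\cal C}=\{c/g:\ c>0,\ g\in\GG\}$ is convex, and that $\widehat g_n$ minimizes $J_n(1/g)$ over $\GG$. Let ${\cal U}$ be a class of functions such that $1/f\pm u\in{\cal C}$ for all $u\in{\cal U}$. Then
$$
\sup_{u\in{\cal U}}\Big|\int_{-\pi}^\pi u\,\widehat f_n\,d\lambda-J_n(u)\Big|=O_\P(\tau_n^2)=o_\P(n^{-1/2}).
$$
If moreover $\{uf:u\in{\cal U}\}$ satisfies the entropy condition of Theorem \ref{uclt}, then $\sqrt n\,(\int u\widehat f_n\,d\lambda-s_nJ(u))$ converges in distribution in $\ell^\infty({\cal U})$ to $2\pi Z(uf)$.
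\end{theo}
{\it Proof.} With probability tending to one, $\widehat\sigma_n^2>0$. Then $\widehat p=1/\widehat f_n$ minimizes $\av{pI_n-\log p}$ over $p\in{\cal C}$. For $p\in{\cal C}$ and $t>0$ we have $\widehat p+tp\in{\cal C}$, so that $\av{pI_n}\ge t^{-1}\av{\log(1+tp\widehat f_n)}$. Letting $t\downarrow0$ gives $\av{pI_n}\ge\av{p\widehat f_n}$.

Apply this to $p=1/f\pm u$, for which $\av{pI_n}$ is finite. Jensen's inequality and C1 give $\av{\widehat f_n/f}\ge\widehat\sigma_n^2/\sigma^2$. Therefore
$$
|\av{u(I_n-\widehat f_n)}|\le\av{(I_n-\widehat f_n)/f}\le\av{I_n/f}-\widehat\sigma_n^2/\sigma^2 ,
$$
and (\ref{scale}) proves the first assertion. The second follows from Theorem \ref{uclt}, because $|uf|\le1$. \findem

We now turn to a parametric model $\GG=\{g_\beta:\beta\in{\cal K}\}$ with $g^*=g_{\beta^*}$.
\begin{itemize}
\item Condition C4: ${\cal K}\subset\R^p$ is compact, $\beta^*$ is an interior point, and $\nu(g_\beta\ne g_{\beta^*})>0$ for $\beta\ne\beta^*$.
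\item Condition C5: $|\log g_\beta-\log g_{\beta'}|\le G\,|\beta-\beta'|$ on ${\cal K}$, where $\av{e^{\eta G}}<\infty$ for some $\eta>0$.
\item Condition C6: for a.e.\ $\lambda$, the map $\beta\mapsto\log g_\beta(\lambda)$ has a derivative $h^*(\lambda)\in\R^p$ at $\beta^*$, and the matrix $W^*=\av{h^*h^{*\top}}$ is nonsingular.
\end{itemize}
These conditions involve no derivative in $\lambda$. They hold for identifiable FARIMA models, with $G=C(1+|\log|\lambda||)$.

\begin{theo}\label{param}
Assume C1 and C4--6, and let $\widehat\beta_n$ minimize $J_n(1/g_\beta)$ over ${\cal K}$. Then
$$
\sqrt n\,(\widehat\beta_n-\beta^*)=(W^*)^{-1}Z_n(h^*)+o_\P(1)\ \stackrel{\cal D}{\longrightarrow}\ {\cal N}_p\big(0,(W^*)^{-1}Q^*(W^*)^{-1}\big),
$$
where $Q^*=(\Gamma(h^*_i,h^*_j))_{i,j}$.
\end{theo}
{\it Proof.} Put $\ell_\beta=\log(g_{\beta^*}/g_\beta)$ and $x_\beta=e^{\ell_\beta}-1$. We use a standard fact. A class indexed by a subset of a ball of radius $\delta$ of $\R^p$, and Lipschitz in the index with coefficient $G$, has $N(\varepsilon)\le1\vee(C\delta|G|_2/\varepsilon)^p$.

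By (\ref{glob}) and (\ref{basic}), $\av{\ell_\beta^2\wedge|\ell_\beta|}$ tends to $0$ in probability at $\beta=\widehat\beta_n$. This function of $\beta$ is continuous and vanishes only at $\beta^*$, so $\widehat\beta_n$ is consistent.

For $|\beta-\beta^*|\le\eta/8$, the function $x_\beta$ is Lipschitz in $\beta$ with coefficient $G_1=Ge^{\eta G/8}\in\L^4$, and $\av{G_1\Psi}<\infty$. The estimate minimizes
$$
\av{x_\beta I_n/f}=s_n\av{e^{\ell_\beta}-1-\ell_\beta}+Z_n(x_\beta)/\sqrt n .
$$
By dominated convergence,
$$\av{e^{\ell_\beta}-1-\ell_\beta}=\tfrac12(\beta-\beta^*)^\top W^*(\beta-\beta^*)+o(|\beta-\beta^*|^2).$$
By (\ref{glob}), $\E\sup_{|\beta-\beta^*|\le\delta}|Z_n(x_\beta)|\lesssim\delta$ for small $\delta$. The dyadic argument used for Theorem \ref{rate} then gives $\widehat\beta_n-\beta^*=O_\P(n^{-1/2})$.

Fix $L$ and consider the class $\{\sqrt n\,x_{\beta^*+t/\sqrt n}+t^\top h^*:\ |t|\le L\}$. It is Lipschitz in $t$ with coefficient $2G_1$. Its smallest envelope is at most $2LG_1$ and tends to $0$ a.e. Hence the right side of (\ref{glob}) tends to $0$ for this class. Uniformly in $|t|\le L$ we thus have
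$$
n\av{x_{\beta^*+t/\sqrt n}\,I_n/f}=\tfrac12t^\top W^*t-t^\top Z_n(h^*)+o_\P(1).
$$
Compare the values at $t=\sqrt n(\widehat\beta_n-\beta^*)$ and at $t=(W^*)^{-1}Z_n(h^*)$, which are both $O_\P(1)$. This gives the expansion, and Theorem \ref{uclt} gives the limit. \findem

\subsection{Examples of models and of time series}
\begin{prop}\label{models}
Let $\GG$ consist of functions $|1-e^{i\lambda}|^{-2d}e^{b(\lambda)}$ with $0\le d<1/2$ and $\av b=0$, and let $g^*\in\GG$. If $b$ ranges over a bounded subset of the Sobolev space of order $s>1/2$, then C2--3 hold and the rate is $n^{-s/(2s+1)}$. If the total variation of $b$ is uniformly bounded, then C2--3 hold and the rate is $n^{-1/3}$.
\end{prop}
{\it Proof.} The functions $b$ have bracketing entropy $O(\varepsilon^{-1/s})$ in the first case (Birman and Solomjak, 1967). They have entropy $O(\varepsilon^{-1})$ in the second (van der Vaart and Wellner, 1996, Theorem 2.7.5). The parameter $d$ adds only a logarithmic term.

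For C3, write $\ell=tL+b'$ with $L=\log(2/|1-e^{i\lambda}|)\ge0$, $|t|\le1$ and $|b'|\le M$. Outside $E=\{|t|L>M+1\}$ we have $|\ell|\le2M+1$. On $E$ we have $|\ell|>1$. Finally $\int_E\ell^2d\nu\lesssim\nu(E)$, because $\nu(L>u)$ is of exact order $e^{-u}$. \findem

The second case contains spectral densities which are monotone on $[0,\pi]$ and lie between two positive constants. Theorem \ref{convex} applies, for instance, to the cone of positive functions $p$ whose Sobolev norm is at most $M\inf p$. If $1/f$ satisfies this constraint strictly, ${\cal U}$ may be a Sobolev ball.

\medskip\noindent\underline{\bf Bilinear and ARCH($\infty$) processes}\\
The bilinear equation of Giraitis and Surgailis (2002) reads $X_k=\sum_{j\ge1}c_jX_{k-j}+U_k$, with $U_k=\xi_k(b_0+\sum_{j\ge1}b_jX_{k-j})$. A non degenerate ergodic causal solution in $\L^4$ satisfies W1, with $A=(1-\sum c_je^{ij\lambda})^{-1}$ and no decay condition on $(b_j)$. The centered squares of an ARCH($\infty$) process with eight moments have the same form. FARIMA series driven by the long memory LARCH noise of Giraitis {\it et al.} (2000), with four moments, also satisfy W1 and F.

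\medskip\noindent\underline{\bf Non-causal linear and Volterra processes}\\
A two-sided linear process with i.i.d.\ inputs in $\L^4$ satisfies W1. It satisfies F if $a_j=O(|j|^{-a})$ with $a>1$ and $A$ has no zero. Bardet {\it et al.} (2008) needed $a>7/2$ and more than four moments. For a two-sided Volterra series $U$ with coefficients $a_{j_1,\ldots,j_p}$, $j_1<\cdots<j_p$, one has $\delta_k\le2\sum\|\xi_0\|_4^p\,|a_{j_1,\ldots,j_p}|$, the sum running over the tuples which contain $k$. Since $|R_U(k)|\le\sum_j\delta_j\delta_{j+k}$, case W2 holds as soon as $\delta_k=O(|k|^{-a})$ with $a>1$.

\medskip\noindent\underline{\bf Causal $\theta$-weakly dependent processes}\\
Let $U$ be ergodic and $\theta$-weakly dependent in the sense of Bardet {\it et al.} (2008), with $m>4$ moments. Truncation gives $\|\E_0U_k\|_1\lesssim\theta_k$ and $\|\E_0(U_sU_t)-R_U(t-s)\|_1\lesssim\theta_k^{(m-2)/(m-1)}$ for $t\ge s\ge k$. By interpolation, W3 holds if $\sum k\,\theta_k^{(m-4)/(4m-4)}<\infty$. This decay is faster than the one they require for Sobolev balls.

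\section{Appendix: proofs}\label{proofs}
\subsection{Proof of Proposition \ref{mart}}\label{pmart}
{\it Step 1: chains.} By continuity on $\L^2$ and monotone convergence we may suppose that $\HH$ is finite. We may also suppose $\sum2^{q/2}\varepsilon_q<\infty$. At each level $r$, assign every $h$ to one of the brackets of size $\varepsilon_r$. Let ${\cal P}_q$ be the common refinement of the resulting partitions of levels $0,\ldots,q$. Then ${\cal P}_0$ is trivial and ${\cal P}_q$ has at most $2^{2^{q+1}}$ cells.

Fix an element in each cell, and let $\pi_q(h)$ be the one in the cell of $h$. Then $h=\sum_{q>q_0}h_q$ is a finite sum of the links
$$
h_{q_0+1}=\pi_{q_0+1}(h),\qquad h_q=\pi_q(h)-\pi_{q-1}(h)\quad(q>q_0+1).
$$
The link $h_q$ depends only on the cell of $h$ in ${\cal P}_q$. For each $q>q_0$ there are functions $\Delta_r$, depending only on the cell of $h$ in ${\cal P}_r$, such that
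\begin{equation}\label{env}
\Delta_0\ge\Delta_1\ge\cdots\ge\Delta_q\ge|h_q|,\qquad|\Delta_r|_2\le2^{\kappa+1}\,2^{\kappa(q-r)}\varepsilon_q .
\end{equation}
For $q>q_0+1$, take for $\Delta_r$ the pointwise diameter of the cell when $r<q$, and $\Delta_q=\Delta_{q-1}$. For $q=q_0+1$, take the pointwise maximum of $|h'|$ over the cell, whose norm is at most $\varepsilon_r+\varepsilon_{q_0}$.

\medskip\noindent{\it Step 2: symmetrization.} Let $({\cal F}_j)$ be the filtration and $V_j=(D_j,D'_j)$. Take a decoupled tangent sequence $(V_j^*)$, see de la Pe\~na and Gin\'e (1999, Chapter 6). Given the terminal $\sigma$-algebra, the $V_j^*$ are independent, and $V_j^*$ follows the conditional law of $V_j$ given ${\cal F}_{j-1}$. They are conditionally centered and $Q$ has no diagonal term. By Jensen's inequality, $\E\sup|Q|$ can only increase if $V_j$ is replaced by $V_j-V_j^*$.

This difference is conditionally symmetric given ${\cal F}_{j-1}$ and $(V_i^*)_{i<j}$. Write it as $e_j\,(w_j,w'_j)$, with $(w_j,w'_j)$ in a fixed half-plane and $e_j=\pm1$, tossing a coin when it vanishes. Then $e_j$ is a fair sign independent of
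$$\AA_{j-1}=\sigma(e_i,\ i<j;\ w_i,w'_i,\ i\le j).$$
Fourth moments are multiplied by at most $16$. By homogeneity we may therefore assume
$$D_j=w_je_j,\qquad D'_j=w'_je_j,\qquad\sum_j\E w_j^4\le1,\qquad\sum_j\E w_j'^4\le1 .$$

\noindent{\it Step 3: revealing the maximizer.} Let $\widehat h$ maximize $|Q|$ over $\HH$, and choose $\zeta\in\{\pm1,\pm i\}$ with $|Q(\widehat h)|\le\sqrt2\,\mbox{Re}\,(\zeta Q(\widehat h))$. It suffices to show that the links of $\widehat h$ satisfy
\begin{equation}\label{link}
|\E\,\zeta Q(\widehat h_q)|\lesssim2^{q/2}\varepsilon_q\qquad\mbox{for }q>q_0 .
\end{equation}
Let $\Xi_0$ be constant. For $r\ge1$ let $\Xi_r$ be the pair formed by $\zeta$ and the cell of $\widehat h$ in ${\cal P}_r$. Put
$$v_j=\E(e_j\,|\,\AA_{j-1},\Xi_q),\qquad\widetilde e_j=e_j-v_j .$$
The $\widetilde e_j$ are martingale differences for $\AA_j\vee\sigma(\Xi_q)$, bounded by $2$. By Lemma \ref{key}(i), $\sum\E v_j^2\lesssim2^q$. The coefficients $c_k=\zeta\av{\widehat h_q\,\omega\,e^{ik\lambda}}$ are functions of $\Xi_q$, and $\sum|c_k|^2\lesssim\varepsilon_q^2$. Substituting $e=\widetilde e+v$ in $\zeta Q(\widehat h_q)$ gives four terms.

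The term $\sum_{j\ne k}c_{j-k}w_j\widetilde e_jw'_k\widetilde e_k$ has mean zero.

One mixed term is $\sum_jv_jw_jS_j$, with $S_j=\sum_{k\ne j}c_{j-k}w'_k\widetilde e_k$. The inequalities of Burkholder and Cauchy--Schwarz give
$$
\sum_j\E|S_j|^4\lesssim\sum_j\E\Big(\sum_k|c_{j-k}|^2w_k'^2\Big)^2\lesssim\varepsilon_q^2\,\E\sum_{j,k}|c_{j-k}|^2w_k'^4\lesssim\varepsilon_q^4 .
$$
H\"older's inequality with exponents $2,4,4$ bounds its mean by $C2^{q/2}\varepsilon_q$. The other mixed term is symmetric.

Put $u(\lambda)=\sum w_jv_je^{ij\lambda}$ and $u'(\lambda)=\sum w'_jv_je^{ij\lambda}$. The last term equals
$$\zeta\av{\widehat h_q\,\omega\,u\,\overline{u'}}-c_0\sum_jw_jw'_jv_j^2 .$$
Since $|v_j|\le1$, the same H\"older inequality bounds the mean of the second part by $C2^{q/2}\varepsilon_q$. The first part has modulus at most $\av{\Delta_q(|u|^2+|u'|^2)}/2$. By (\ref{env}) and Lemma \ref{key}(ii), its mean is also at most $C2^{q/2}\varepsilon_q$. This proves (\ref{link}). \findem

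\subsection{Proofs of Theorem \ref{max} and Corollary \ref{cor}}
We use the projective decomposition of Hannan (1973b). Put $D_j^t=P_jU_{j+t}$, a stationary sequence of martingale differences for each $t$. In the three cases,
$$U_k=\sum_tD^t_{k-t},\qquad\sum_t\|D_0^t\|_4<\infty .$$
Indeed $\|D_0^t\|_4\le\delta_t$ under W2, and $\|D_0^t\|_4\le2\rho_t$ for $t\ge0$ under W3. Burkholder's inequality then gives, for all square summable $(x_k)$,
\begin{equation}\label{mom}
\Big\|\sum_kx_kU_k\Big\|_4\lesssim\Big(\sum_k|x_k|^2\Big)^{1/2}.
\end{equation}
The function $\varphi=2\pi f_U$ is bounded above and away from $0$. Put
$$
d_n(\lambda)=\sum_{k=1}^nU_ke^{ik\lambda},\qquad Z_n^U(h)=\sqrt n\,\Big\langle h\Big(\frac{|d_n|^2}{n\varphi}-s_n\Big)\Big\rangle .
$$
The first lemma is a uniform version of Bartlett's approximation.

\begin{lem}\label{bart}
If $\HH$ has envelope $G$ and $\sup_\HH|h|_2\le\varepsilon$, then
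$$\E\sup_\HH|Z_n-Z_n^U|\lesssim\min\big(\varepsilon\sqrt{\log(n+1)},\av{G\Psi}\big).$$
If $\HH$ is totally bounded in $\L^2$ and $\av{G\Psi}<\infty$, the left side tends to $0$.
\end{lem}
{\it Proof.} Let $\Lambda_n(x)=\sum_{k=1}^ne^{ikx}=(1-e^{inx})/(e^{-ix}-1)$. We have
$$
r_n(\lambda):=\frac1{A(\lambda)}\sum_{k=1}^nX_ke^{ik\lambda}-d_n(\lambda)=\sum_jU_jb_j(\lambda),
$$
where
$$
b_j(\lambda)=\int\Big(\frac{A(\mu)}{A(\lambda)}-1\Big)e^{ij\mu}\Lambda_n(\lambda-\mu)\,d\nu(\mu).
$$
Parseval's identity and the bound on Fej\'er means give $\sum_j|b_j|^2\lesssim n$. Moreover $b_j=\psi_j-e^{in\lambda}\psi_{j-n}$, where the $\psi_j(\lambda)$ are the Fourier coefficients of $\mu\mapsto(A(\mu)/A(\lambda)-1)/(e^{i(\mu-\lambda)}-1)$. They satisfy $\sum_j|\psi_j|^2=\Psi^2$.

Put $\Psi_n=\Psi\wedge\sqrt n$. Then $\sum_j|b_j|^2\lesssim\Psi_n^2$, and (\ref{mom}) gives $\|r_n(\lambda)\|_4\lesssim\Psi_n(\lambda)$ and $\|d_n(\lambda)\|_4\lesssim\sqrt n$. Now
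$$
Z_n(h)-Z_n^U(h)=\av{hB_n},\qquad B_n=\frac{2\,\mbox{Re}\,(r_n\overline{d_n})+|r_n|^2}{\sqrt n\,\varphi},\qquad\|B_n(\lambda)\|_2\lesssim\Psi_n(\lambda).
$$
Since $|\Psi_n|_2^2\lesssim\log(n+1)$ by Assumption F, the first assertion follows.

For the second, the term $|r_n|^2$ contributes at most $C\av{G\Psi_n^2}/\sqrt n$, which tends to $0$ by dominated convergence. In the cross term, fix $L$. The indices $j$ with $|j|>L$ and $|j-n|>L$ contribute at most $C\av{G(\sum_{|j|>L}|\psi_j|^2)^{1/2}}$. This is small for large $L$, uniformly in $n$.

There remain at most $4L+2$ terms $n^{-1/2}U_j\av{hb_j\overline{d_n}/\varphi}$. We have $|b_j|_2\le1+|A|_2/\inf|A|$. By the Cauchy--Schwarz inequality, the supremum of such a term over $|h|_2\le\delta$ has mean $\lesssim\delta$. For a fixed $h$, (\ref{mom}) and Bessel's inequality bound its $\L^1$ norm by $Cn^{-1/2}|h\Psi_n|_2$, which tends to $0$. A finite $\delta$-net of $\HH$ completes the proof. \findem

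Write $c_k=\av{he^{ik\lambda}/\varphi}$, so that $|c_{-k}|=|c_k|$ and $\sum|c_k|^2\lesssim|h|_2^2$. Expanding $d_n$ gives $\av{h|d_n|^2/\varphi}=Q_n(h)+T_n(h)$, with
$$
Q_n(h)=\sum_{t,t'}\ \sum_{j\ne j'}c_{j+t-j'-t'}D_j^tD_{j'}^{t'},\qquad T_n(h)=\sum_{k,k'=1}^nc_{k-k'}\sum_jP_jU_k\,P_jU_{k'} .
$$
In $Q_n$ the indices satisfy $1\le j+t\le n$ and $1\le j'+t'\le n$. The next lemma controls $T_n$. Its proof under W2 uses a coupling for quadratic forms, as in Liu and Wu (2010).

\begin{lem}\label{diag}
Under W2 or W3, $T_n(h)-\E T_n(h)=\sum_lm_l(h)$ with $m_l(h)=P_lT_n(h)$. There is a variable $V_n$, not depending on $h$, such that $\|V_n\|_2\lesssim\sqrt n$ and
$$\sum_l\big(m_l(h)^2+\E_{l-1}m_l(h)^2\big)\le V_n^2\,|h|_2^2 .$$
\end{lem}
{\it Proof under W3.} Put $U_{k,l}=U_k-\E_{l-1}U_k$. By orthogonality,
$$
\E_{l-1}\sum_jP_jU_kP_jU_{k'}=\sum_{j<l}P_jU_kP_jU_{k'}+\E_{l-1}(U_{k,l}U_{k',l}),
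$$
which tends to $R_U(k-k')$ as $l\to-\infty$. Likewise $P_l\sum_jP_jU_kP_jU_{k'}=P_l(U_{k,l}U_{k',l})$. Thus $m_l(h)=\sum c_{s-t}\Pi_l(s,t)$, where $\Pi_l(s,t)=P_l(U_{l+s,l}U_{l+t,l})$ and the sum runs over $s,t\ge0$ with $l+s,\,l+t\in[1,n]$.

For $0\le s\le t$,
$$
\Pi_0(s,t)=P_0(U_sU_t)-\E_{-1}U_s\cdot P_0U_t-\E_{-1}U_t\cdot P_0U_s .
$$
The first term equals $P_0(U_s\E_sU_t)$, so its $\L^2$ norm is $\lesssim\rho_s\wedge\rho_{t-s}$. The others have norms $\lesssim\rho_t$. Since $\rho$ is nonincreasing, $\sum_{s,t}\|\Pi_0(s,t)\|_2\lesssim\sum_t(t+1)\rho_{\lceil t/2\rceil}<\infty$. By Minkowski's inequality we may take
$$V_n=C\sum_{s,t\ge0}\Big(\sum_{l:\,1\le l+s\le n}\big(\Pi_l(s,t)^2+\E_{l-1}\Pi_l(s,t)^2\big)\Big)^{1/2}.$$

\noindent{\it Proof under W2.} The martingale expansion follows from the zero--one law, and $m_l=\E_l(T_n-T_n^{(l)})$. The variables $P_jU_k-(P_jU_k)^{(l)}$, $j\in\Z$, are the martingale differences of $U_k-U_k^{(l)}$ for the filtration of the pairs $(\xi_i,\xi'_i)$. Their square function $S_{k,l}$ therefore satisfies $\|S_{k,l}\|_4\lesssim\delta_{k-l}$.

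Put $z_{j,t}=(D_j^t)^2$. Expand the difference of products in $T_n-T_n^{(l)}$, write the other time index as $j+t$, and apply the Cauchy--Schwarz inequality in $j$. This gives
$$
|T_n-T_n^{(l)}|\lesssim\sum_{k=1}^n\sum_tS_{k,l}\Big(\sum_j|c_{k-j-t}|^2\big(z_{j,t}+z_{j,t}^{(l)}\big)\Big)^{1/2},
$$
where, here and below, $1\le j+t\le n$. Define
$$
\overline S_{k,l}=\big(\E_lS_{k,l}^4+\E_{l-1}S_{k,l}^4\big)^{1/4},\qquad
\overline z_{j,t}=\sup_l\E_lz_{j,t}+\Big(\sum_l\E_{l-1}(P_lz_{j,t})^2\Big)^{1/2}.
$$
Then $\|\overline S_{k,l}\|_4\lesssim\delta_{k-l}$, and $\|\overline z_{j,t}\|_2\le3\delta_t^2$ by Doob's inequality. For every $l$, the variable $\overline z_{j,t}$ dominates $\E_lz_{j,t}$, $\E_lz_{j,t}^{(l)}=\E_{l-1}z_{j,t}$ and $(\E_{l-1}(\E_lz_{j,t})^2)^{1/2}$. The conditional H\"older and Minkowski inequalities now show that both $|m_l|$ and $(\E_{l-1}m_l^2)^{1/2}$ are
$$
\lesssim\sum_{k=1}^n\sum_t\overline S_{k,l}\Big(\sum_j|c_{k-j-t}|^2\,\overline z_{j,t}\Big)^{1/2}.
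$$
Put $k=l+s$ and take the $\ell^2$ norm in $l$. By the Cauchy--Schwarz inequality and Young's convolution inequality we may take
$$
V_n=C\sum_{s,t}\Big(\sum_{l:\,1\le l+s\le n}\overline S_{l+s,l}^{\,4}\Big)^{1/4}\Big(\sum_j\overline z_{j,t}^{\,2}\Big)^{1/4}.
$$
Finally $\|V_n\|_2\lesssim\sqrt n\sum_{s,t}\delta_s\delta_t$. \findem

\noindent{\it Proof of Theorem \ref{max}.} By Lemma \ref{bart} it suffices to prove
\begin{equation}\label{maxU}
\E\sup_\HH|Z_n^U|\lesssim{\cal E}:=\sum_{q\ge q_0}2^{q/2}\varepsilon_q .
\end{equation}
Apply Proposition \ref{mart} to each pair $(t,t')$, with $\omega=e^{i(t-t')\lambda}(\inf\varphi)/\varphi$. Summing gives $\E\sup_\HH|Q_n|\lesssim\sqrt n\,{\cal E}$. Under W1 we have $T_n(h)=ns_n\av h$, so $Z_n^U=Q_n/\sqrt n$ and the proof is complete.

Under W2 or W3, $\sum|k|R_U(k)^2<\infty$. In case W3 this follows from $|R_U(k)|\lesssim\rho_k$. Since $\E Q_n=0$,
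$$
|\E T_n(h)-n\av h|=\Big|\sum_k(|k|\wedge n)R_U(k)c_k\Big|\lesssim\sqrt n\,|h|_2\le\sqrt n\,{\cal E}.
$$
For square integrable martingale differences and real $x$, Bercu and Touati (2008) show that
$$\E\exp\Big(x\sum m_l-\frac{x^2}2\sum(m_l^2+\E_{l-1}m_l^2)\Big)\le1 .$$
Take $N$ functions of norm at most $\varepsilon$. Lemma \ref{diag} and Jensen's inequality give, for $x>0$,
$$
\E\max|T_n-\E T_n|\le\frac{\log(2N)}x+\frac x2\,\varepsilon^2\,\E V_n^2 .
$$
The best choice of $x$ gives the bound $C\varepsilon\sqrt{n\log(2N)}$. Apply it to the links of each level in Step 1 of Section \ref{pmart} and sum over $q$. We get $\E\sup_\HH|T_n-\E T_n|\lesssim\sqrt n\,{\cal E}$, and (\ref{maxU}) follows. \findem

\noindent{\it Proof of Corollary \ref{cor}.} Let $\alpha_q=\inf\{\varepsilon:N(\varepsilon,\HH)\le2^{2^q-1}\}$. For $\varepsilon<\alpha_q$ we have $\log_2N(\varepsilon,\HH)\ge2^{q-1}$. Hence
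$$\sum_q2^{q/2}\alpha_q\lesssim\int_0^\infty\sqrt{\log N(\varepsilon,\HH)}\,d\varepsilon .$$
The sequence $\varepsilon_q=2^{-q}|G|_2+\max_{r\le q}2^{r-q+1}\alpha_r$ is admissible with $\kappa=1$. Taking $q_0=0$ gives (\ref{glob}).

For (\ref{loc}), the sequence $\varepsilon_q=K'(1\vee\delta)2^{-q/\gamma}$ is admissible for a large constant $K'$, with $\kappa=1\vee\gamma^{-1}$. Apply Theorem \ref{max} to $\{h\in\HH:|h|_2\le\delta\}$, with the largest $q_0$ such that $\varepsilon_{q_0}\ge\delta$. \findem

\subsection{Proof of Theorem \ref{uclt}}
The class $\HH$ is totally bounded, so by Lemma \ref{bart} we may replace $Z_n$ by $Z_n^U$. The class $\HH-\HH$ has a finite entropy integral. It therefore has an admissible sequence with $\sum2^{q/2}\varepsilon_q<\infty$. By (\ref{maxU}),
$$
\sup_n\ \E\sup_{h,h'\in\HH,\ |h-h'|_2\le\varepsilon_{q_0}}|Z_n^U(h-h')|\longrightarrow0\qquad\mbox{as }q_0\to\infty .
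$$
This is asymptotic equicontinuity. By linearity it remains to prove convergence for one function $h$.

If $h/\varphi$ is a trigonometric polynomial, then $Z_n^U(h)=n^{-1/2}\sum_{k=1}^n(Y_k(h)-\E Y_k(h))+o_\P(1)$. We use Hannan's theorem (Hannan, 1973b; Dedecker {\it et al.}, 2007, for non adapted sequences). It states that an ergodic stationary sequence with $Y_0-\E Y_0=\sum_lP_lY_0$ and $\sum_k\|P_0Y_k\|_2<\infty$ satisfies the central limit theorem, with variance $\sum_k\mbox{Cov}\,(Y_0,Y_k)$.

Under W1, the $Y_k(h)$ are martingale differences. Under W2, $\|P_0(U_kU_{k-l})\|_2\lesssim\delta_k+\delta_{k-l}$. Under W3 this norm is at most $\rho_{k-l}$ for $k\ge l$, and vanishes for $k<0$. The theorem thus applies in each case.

Such functions $h$ are dense in $\L^2$, and (\ref{maxU}) applied to a single function gives $\sup_n\E|Z_n^U(h)|\lesssim|h|_2$. Hence $\Gamma(h,h)\lesssim|h|_2^2$, and the convergence extends to all $h\in\L^2$. \findem

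\section{Appendix: a lemma on drifts}\label{lemma}
Revealing about $2^q$ bits of information on a sequence of signs creates a drift of energy about $2^q$. The following lemma bounds the periodogram of this drift against a weight which is itself chosen from the revealed information.

\begin{lem}\label{key}
Let $(\AA_j)$ be a filtration. For $j$ in a finite interval, let $e_j$ be an $\AA_j$-measurable fair sign independent of $\AA_{j-1}$. Let $w_j$ be real and $\AA_{j-1}$-measurable, with $\sum\E w_j^4\le1$. Let $\Xi_0$ be constant, and let $\Xi_r$ take at most $2^{2^{r+2}}$ values for $1\le r\le q$. Put $v_j^r=\E(e_j\,|\,\AA_{j-1},\Xi_r)$.
\begin{itemize}
\item[(i)] We have $v_j^0=0$ and $\sum_j\E(v_j^r)^2\le2^{r+3}$.
\item[(ii)] Let $\Delta_0\ge\cdots\ge\Delta_q\ge0$ be functions of $\lambda$, with $\Delta_r$ determined by $\Xi_r$ and $|\Delta_r|_2\le2^{\kappa(q-r)}\varepsilon$, where $\kappa\ge1$. Then
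$$
\E\int\Delta_q(\lambda)\,\Big|\sum_jw_jv_j^qe^{ij\lambda}\Big|^2d\nu(\lambda)\le C_\kappa\,2^{q/2}\varepsilon .
$$
\end{itemize}
\end{lem}
{\it Proof.} (i) Write $\mbox{Ent}$ for Shannon's entropy. By Pinsker's inequality, $\E(v_j^r)^2/2$ is at most the mutual information of $e_j$ and $\Xi_r$ given $\AA_{j-1}$. This information is at most $\mbox{Ent}(\Xi_r|\AA_{j-1})-\mbox{Ent}(\Xi_r|\AA_j)$. The sum over $j$ telescopes and is at most $\mbox{Ent}(\Xi_r)\le2^{r+2}$.

(ii) For $k,l\in\Z$, put
$$
{\cal I}_l=\{j:\ 2^l<w_j^2\le2^{l+1}\},\qquad S_k=\{2^k<\Delta_q\le2^{k+1}\},\qquad\Omega_k^r=\{\Delta_r>2^k\}.
$$
Then $S_k\subset\Omega_k^r$, and by Markov's inequality
$$\nu(S_k)\le4^{-k}\varepsilon^2,\qquad\nu(\Omega_k^r)\le4^{\kappa(q-r)-k}\varepsilon^2 .$$
Define
$$
u_l^r=\sum_{j\in{\cal I}_l}w_jv_j^re^{ij\lambda},\qquad z_l^r=\sum_{j\in{\cal I}_l}w_j(e_j-v_j^r)e^{ij\lambda},\qquad
M_s=\sum_{k+l=s}2^k\,\E\int_{S_k}|u_l^q|^2d\nu .
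$$
On $S_k$, the sum in the statement equals $\sum_su^q_{s-k}$. By Minkowski's inequality, the quantity to be bounded is at most $2(\sum_s\sqrt{M_s})^2$.

Parseval's identity and (i) give, for $0\le r\le q$,
\begin{equation}\label{drift}
\sum_{k+l=s}2^k\,\E|u_l^r|_2^2\le2^{s+1}\sum_j\E(v_j^r)^2\lesssim2^{s+r}\,{\bf 1}_{r\ge1}.
\end{equation}

The set $\Omega_k^r$ is determined by $\Xi_r$. Hence ${\bf 1}_{\Omega_k^r}z_l^r$ is a sum of $\L^p(\nu)$-valued martingale differences for the filtration $\AA_j\vee\sigma(\Xi_r)$. For $p\ge2$, martingale differences $\xi_j$ with values in real $\L^p$ satisfy $\E|\sum\xi_j|_p^2\le(p-1)\sum\E|\xi_j|_p^2$ (Pinelis, 1994). Apply this to the real and imaginary parts with $p=8\kappa$. Together with H\"older's inequality on $S_k$, it gives
\begin{eqnarray*}
\E\int_{S_k}|z_l^r|^2d\nu&\lesssim&(4^{-k}\varepsilon^2)^{1-2/p}\,(4^{\kappa(q-r)-k}\varepsilon^2)^{2/p}\ \E\sum_{j\in{\cal I}_l}w_j^2\\
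&\le&4^{-k}\varepsilon^2\,2^{(q-r)/2}\,2^{-l}\ \E\sum_{j\in{\cal I}_l}w_j^4 .
\end{eqnarray*}
Therefore
\begin{equation}\label{noise}
\sum_{k+l=s}2^k\,\E\int_{S_k}|z_l^r|^2d\nu\lesssim2^{-s}\,2^{(q-r)/2}\varepsilon^2 .
\end{equation}

The sum $u_l^r+z_l^r$ does not depend on $r$, so $u_l^q=u_l^r+z_l^r-z_l^q$. Put $c=2^{q/2}\varepsilon$ and $y=2^{s+q}/c$. From (\ref{drift}) with $r=q$ we get $M_s\lesssim cy$. From (\ref{drift}) and (\ref{noise}) we get, for every $0\le r\le q$,
$$
M_s\lesssim c\,\Big(y\,2^{-(q-r)}\,{\bf 1}_{r\ge1}+y^{-1}2^{(q-r)/2}\Big).
$$
For $y>1$ choose $q-r=\min(q,\lceil\frac43\log_2y\rceil)$, which gives $M_s\lesssim cy^{-1/3}$. Thus $M_s\lesssim c\min(y,y^{-1/3})$ for all $s$. As $y$ runs through a geometric progression, $\sum_s\sqrt{M_s}\lesssim\sqrt c$. \findem

\end{document}
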